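\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
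\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Qnt}{Q}

\title[Square roots of Slodowy slices]{Square roots of Slodowy slices and equivariant deformations in type {\sf C}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ambrosio and Topley proved that the nilpotent Slodowy variety of a two-block orbit in $\fsp_{2n-2}$ is isomorphic, as a Poisson $\C^\times$-variety, to one in $\fso_{2n}$. For blocks of even size they also identified the type {\sf C} slice and its finite $W$-algebra as the universal $\mathbb{Z}_2$-equivariant deformation and quantization. Their arguments rest on Yangian-type presentations.

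We give a short proof of both theorems which needs no presentation. The slice $\{x \mid [x,f]=h\}$ has a square root $\{X \mid XF+FX=H\}$ in the odd part of $\osp(2n|2n-2)$, and the squares of its elements form the graph of a Poisson embedding of the type {\sf C} slice in the type {\sf D} slice.
\end{abstract}

\maketitle

\section{Introduction}

A conical symplectic singularity has a universal graded Poisson deformation, by a theorem of Namikawa \cite{Na}, and a universal filtered quantization, by a theorem of Losev \cite{Lo}. Both results persist in the presence of a reductive group of symmetries \cite{ACET}.

Lie theory supplies candidates for these universal objects. Let $e$ be a nilpotent element of a complex simple Lie algebra $\g=\Lie(G)$, and let $\Ss_e$ be the Slodowy slice through $e$. The nilpotent elements of $\Ss_e$ form a conical symplectic singularity $\Nc_e$. The adjoint quotient $\Ss_e\to\g/\!/G$ deforms it, and the finite $W$-algebra $U(\g,e)$ quantizes this deformation. Lehn, Namikawa and Sorger \cite{LNS} determined when the deformation is universal. Among the exceptions are the elements with two Jordan blocks in a symplectic Lie algebra. Ambrosio and Topley \cite{AT} explained this family by means of two theorems, and the purpose of this paper is to give a simpler proof of both.

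\subsection{The theorems of Ambrosio and Topley}\label{ss:statements}

Fix $n\ge 3$ and integers $1\le\lambda_1\le\lambda_2$ with sum $2n$, which are either both odd or both equal to $n$. Let $e\in\fso_{2n}$ and $e_0\in\fsp_{2n-2}$ be nilpotent, of Jordan types $(\lambda_1,\lambda_2)$ and $(\lambda_1-1,\lambda_2-1)$.

\begin{Theorem}[{\cite[Theorem~1.1]{AT}}]\label{T:iso}
The Poisson $\C^\times$-varieties $\Nc_{e_0}$ and $\Nc_e$ are isomorphic.
\end{Theorem}

Non-regular slices in type {\sf D} are universal (Theorem~\ref{T:inputs}(1)), which gives the following.

\begin{Corollary}[{\cite[Corollary~1.2]{AT}}]
If $e$ is not regular, that is, if $\lambda_1>1$, then $\Nc_{e_0}$ has universal graded Poisson deformation $\Ss_e\to\fso_{2n}/\!/\SO_{2n}$ and universal filtered quantization $U(\fso_{2n},e)$.
\end{Corollary}

Suppose now that $\lambda_1$ and $\lambda_2$ are odd. Under an $\fsl_2$-triple through $e$, the space $\C^{2n}$ is an orthogonal sum of two simple modules. Let $\gamma\in\OO_{2n}$ act by $-1$ on the first and by $1$ on the second. The group $\Gamma=\{1,\gamma\}$ acts on $\Ss_e$ and $\Nc_e$ by graded Poisson automorphisms, and therefore on $\Nc_{e_0}$, through the isomorphism constructed in the proof of Theorem~\ref{T:iso}. The functors in the next statement are recalled in Section~\ref{ss:functors}.

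\begin{Theorem}[{\cite[Theorems~1.3 and 5.7]{AT}}]\label{T:equiv}
Suppose that $e_0$ has two Jordan blocks, both of even size.
\begin{enumerate}
\item The deformation $\Ss_{e_0}\to\fsp_{2n-2}/\!/\Sp_{2n-2}$ is a universal element of $\PD^\Gamma_{\C[\Nc_{e_0}]}$.
\item The algebra $U(\fsp_{2n-2},e_0)$, over its centre, is a universal element of $\Qnt^\Gamma_{\C[\Nc_{e_0}]}$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The hypothesis is that of \cite[Theorem~5.7]{AT}. The only two-block type it omits is $(n-1,n-1)$ with $n$ even, for which $\Gamma$ is not defined \cite[Remark~1.4]{AT}; the words ``$n$ is odd'' in \cite[Theorem~1.3]{AT} should accordingly read ``$n$ is even''. A different isomorphism in Theorem~\ref{T:iso} would conjugate the action of $\Gamma$ by a graded Poisson automorphism of $\Nc_{e_0}$. Theorem~\ref{T:equiv} then holds with the identification of the central fibre twisted by the same automorphism.
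\end{Remark}

The proof of Theorem~\ref{T:iso} in \cite{AT} compares generators and relations for the two slices. These come from Topley's Poisson presentations \cite{To} when the $\lambda_i$ are odd, and from Brown's theorem on twisted Yangians \cite{Bw} when they are even. For Theorem~\ref{T:equiv} it is then shown by calculation that the additional relation in type {\sf C} is a Casimir, and explicit formulas for the generators are used to identify it with the Pfaffian. The presentations have since been extended in \cite{TT, LPTTW}, and the second of these papers uses Theorem~\ref{T:equiv} as an input. The isomorphism of the underlying varieties had been obtained earlier using quiver varieties \cite{HL, Li}.

Our approach is to construct the map between the slices directly. On $\C^{2n}\oplus\C^{2n-2}$ we write down operators $E,F$ which interchange the summands, such that $E^2$, $H=EF+FE$ and $-F^2$ restrict to $\fsl_2$-triples through $e$ and $e_0$. We then consider all orthosymplectic solutions $X$ of the linear equation
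\[
XF+FX=H .
\]
The two diagonal blocks of $X^2$ lie in $\Ss_e$ and $\Ss_{e_0}$, and sending the second block to the first defines an embedding $\phi\colon\Ss_{e_0}\to\Ss_e$. It is Poisson because the solutions sweep out a dense subset of a Lagrangian affine subspace under a unipotent group. The Pfaffian vanishes on its image because the first block factors through $\C^{2n-2}$.

The proof of Theorem~\ref{T:iso} needs only the definition of the Poisson bracket on a slice and the irreducibility and dimension of $\Nc_e$. For Theorem~\ref{T:equiv} we add flatness of the adjoint quotient and two general theorems from \cite{LNS, ACET}, on which \cite{AT} also relies. No result of \cite{AT} is used.

\subsection{Structure of the paper}

Section~\ref{S:prelim} states the results which we quote. In Section~\ref{S:root} we construct $\phi$ and prove that it is a closed Poisson embedding. The two theorems are deduced in Section~\ref{S:proofs}.

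\subsection{Connections with dual pairs}

The two blocks of $X^2$ are the maps with which Kraft and Procesi \cite{KP} remove a column from a partition. Lehn, Namikawa and Sorger \cite[\S 12]{LNS} regarded them as the moment maps of a dual pair, and so proved the analogue of Theorem~\ref{T:iso} for analytic germs. Theirs is the closest earlier argument to ours. What we add is an affine subspace lying over both slices, which makes the correspondence global, algebraic and equivariant.

The other ingredients also have precedents. The matching of $\fsl_2$-triples across a dual pair by an operator of degree one appears in the work of Gomez and Zhu \cite{GZ} on Whittaker models, and our Lagrangian is a classical counterpart of their construction. The operators $E,F$ generate a copy of $\osp(1|2)$, and Lemma~\ref{L:EF} describes its well-known simple modules. Slices attached to such subalgebras occur in supersymmetric Drinfeld--Sokolov reduction \cite{FRS}; see also \cite{Mo} for a slice in the odd part of an orthosymplectic superalgebra. We shall not need any theory of superalgebras.

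\section{Slodowy slices and their deformations}\label{S:prelim}

\subsection{Conventions}\label{ss:conventions}

The ground field is $\C$. Orthogonal and symplectic Lie algebras are identified with their duals by the trace form of the natural module, which makes them Poisson varieties. If a space $Z=\bigoplus_i Z(i)$ is graded by the weights of an $\fsl_2$-triple, we write $Z(<0)$ and $Z(\le 0)$ for the corresponding sums of weight spaces.

We use the following form of the graded Nakayama lemma. \emph{An equivariant morphism between vector spaces on which $\C^\times$ acts linearly with positive weights is a closed embedding if its differential at the origin is injective.} Indeed, the comorphism is graded and is surjective modulo the square of the augmentation ideal, so it is surjective by induction on degree.

\subsection{The Poisson structure on a slice}

Let $\g=\Lie(G)$ be a simple orthogonal or symplectic Lie algebra, with $G$ connected. Let $(e,h,f)$ be an $\fsl_2$-triple such that all eigenvalues of $\ad h$ are even, which is the only case we need. The Slodowy slice is
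\begin{equation}\label{e:slice}
\Ss_e=e+\g^f=\{x\in\g \mid [x,f]=h\}.
\end{equation}
The Kazhdan action $t\cdot x=t^2\Ad(t^{-h})x$ fixes $e$ and has positive weights on $\g^f$. Put $N=\exp\g(<0)$. We call $\tilde a\in\C[\g]$ a \emph{lift} of $a\in\C[\Ss_e]$ if $\tilde a(\Ad(g)x)=a(x)$ for all $g\in N$ and $x\in\Ss_e$. The definition of the bracket on $\Ss_e$ by Hamiltonian reduction reads as follows.

\begin{Proposition}[{\cite[Lemma~2.1 and \S 3.2]{GG}}]\label{P:GG}
The action map $N\times\Ss_e\to e+\g(\le 0)$ is an isomorphism, so every function on $\Ss_e$ has a lift. If $\tilde a,\tilde b$ are lifts of $a,b$, then $\{\tilde a,\tilde b\}$ is a lift of $\{a,b\}$.
\end{Proposition}

This bracket has Kazhdan degree $-2$. Another choice of invariant form multiplies it by a scalar, which the Kazhdan action absorbs, so nothing is lost by using the trace form.

\begin{Proposition}[{\cite[\S 5, especially Theorem~5.4]{Pr}}]\label{P:Premet}
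The morphism $\Ss_e\to\g/\!/G$ is flat. Its scheme-theoretic central fibre is the reduced and irreducible variety $\Nc_e$, of dimension $\dim\Ss_e-\rank\g$.
\end{Proposition}

Elements of $\C[\g]^G$ restrict to Casimirs, so $\Nc_e$ is a Poisson subvariety of $\Ss_e$.

The finite $W$-algebra is $U(\g,e)=(U(\g)/I)^{N}$, where $I$ is the left ideal generated by the elements $x-\tr(ex)$ with $x\in\g(<0)$. Its centre is identified with $Z(\g)=U(\g)^G$. For the Kazhdan filtration there is a canonical graded Poisson isomorphism $\gr U(\g,e)\cong\C[\Ss_e]$ \cite[Theorem~4.1]{GG}. An element of $G$ fixing the triple preserves all the data in this construction, so it acts compatibly on both sides.

\subsection{Equivariant deformations and quantizations}\label{ss:functors}

We follow \cite[\S 2]{ACET}. Let $A$ be the coordinate ring of a conical symplectic singularity, with bracket of degree $-2$. Let $C$ be a finitely generated, non-negatively graded commutative algebra with $C_0=\C$. Then $\PD_A(C)$ is the set of isomorphism classes of pairs $(\cA,\iota)$, where $\cA$ is a flat graded Poisson $C$-algebra and $\iota\colon\cA\otimes_C\C\to A$ is a graded Poisson isomorphism. Similarly, regarding $C$ as filtered, $\Qnt_A(C)$ is the set of isomorphism classes of pairs $(\cQ,\iota)$, where $\cQ$ is a flat filtered $C$-algebra with commutator of degree $-2$ and $(\gr\cQ,\iota)\in\PD_A(\gr C)$. Both are functors under base change. An element is \emph{universal} if every element is obtained from it by a unique base change.

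A group $\Gamma$ of graded Poisson automorphisms of $A$ acts on these functors by $\iota\mapsto\gamma\circ\iota$. The subfunctors of fixed points are denoted $\PD^\Gamma_A$ and $\Qnt^\Gamma_A$.

For $A=\C[\Nc_e]$, and with $\iota$ given by restriction of functions, $\C[\Ss_e]$ is an element of $\PD_A(\C[\g]^G)$ and $U(\g,e)$ is an element of $\Qnt_A(Z(\g))$ \cite[Lemma~3.4]{ACET}.

\begin{Theorem}\label{T:inputs}\
\begin{enumerate}
\item \textup{(\cite[Theorems~1.2 and 1.3]{LNS}, \cite[Theorems~1.2 and 3.5]{ACET})} If $\g$ is simply laced and $e$ is not regular, then $\C[\Ss_e]$ and $U(\g,e)$ are universal elements of $\PD_{\C[\Nc_e]}$ and $\Qnt_{\C[\Nc_e]}$.
\item \textup{(\cite[Theorem~1.1(2)]{ACET})} If $\Gamma$ is reductive, an element of $\Qnt^\Gamma_A$ is universal if and only if its associated graded is a universal element of $\PD^\Gamma_A$.
\end{enumerate}
\end{Theorem}

\section{Square roots of Slodowy slices}\label{S:root}

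\subsection{The squaring map}

Let $V$ be an orthogonal space of dimension $2n$, let $V'$ be a symplectic space of dimension $2n-2$, and let $\VV=V\oplus V'$ be their orthogonal sum. From now on
\[
G=\SO(V),\quad G_0=\Sp(V'),\quad \g=\Lie(G),\quad \g_0=\Lie(G_0),\quad \kk=\g\oplus\g_0\subseteq\End(\VV).
\]
Write $|v|=0$ for $v\in V$ and $|v|=1$ for $v\in V'$. Let $M$ be the space of operators $X$ on $\VV$ such that $XV\subseteq V'$, $XV'\subseteq V$ and
\begin{equation}\label{e:odd}
(Xv,w)=-(-1)^{|v|}(v,Xw)\qquad\text{for all } v,w\in V\cup V'.
\end{equation}
The conditions for $v\in V$ and for $v\in V'$ are equivalent, and express each block of $X$ as a signed adjoint of the other. Restriction therefore identifies $M$ with $\Hom(V,V')$, and also with $\Hom(V',V)$. The group $\OO(V)\times\Sp(V')$ acts on $M$ by conjugation.

Applying \eqref{e:odd} twice gives
\begin{equation}\label{e:twice}
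(XYv,w)=-(v,YXw)\qquad\text{for } X,Y\in M .
\end{equation}
In particular $X^2\in\kk$, and we have equivariant maps
\[
\mu\colon M\to\g,\quad X\mapsto X^2|_V,\qquad\qquad \mu_0\colon M\to\g_0,\quad X\mapsto X^2|_{V'} .
\]
For an operator preserving $V$ and $V'$, put $\str=\tr_V-\tr_{V'}$. The following lemma is standard; compare \cite[\S 12]{LNS}.

\begin{Lemma}\label{L:moment}
The formula $\omega(X,Y)=\str(XY)$ defines an invariant symplectic form on $M$. For $a,b\in\C[\g]$ and $a_0,b_0\in\C[\g_0]$ the associated bracket satisfies
\[
\{\mu^*a-\mu_0^*a_0,\ \mu^*b-\mu_0^*b_0\}=\mu^*\{a,b\}-\mu_0^*\{a_0,b_0\}.
\]
\end{Lemma}

\begin{proof}
For any two operators $X,Y$ interchanging $V$ and $V'$ we have $\tr_{V'}(XY)=\tr_V(YX)$, hence $\str(XY)=-\str(YX)$. Thus $\omega$ is skew. By \eqref{e:twice} it equals $2\tr_V(XY)$, the trace pairing of $\Hom(V',V)$ with $\Hom(V,V')$ up to a scalar, so it is non-degenerate. For $\xi\in\kk$,
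\[
\tfrac12\,\omega([\xi,X],X)=\str(\xi X^2).
\]
So $X\mapsto X^2$ is the moment map when $\kk^*$ is identified with $\kk$ by $\str$. It is therefore Poisson \cite[\S 1.4]{CG}, with the usual choice of sign for the bracket on $M$. Since $\str$ gives the trace form on $\g$ and its negative on $\g_0$, this means that $\mu^*$ preserves brackets, that $\mu_0^*$ reverses them, and that their images Poisson commute.
\end{proof}

\subsection{Square roots of $\fsl_2$-triples}

Let $\lambda_1,\lambda_2$ be as in Section~\ref{ss:statements}.

\begin{Lemma}\label{L:EF}
There exist $E,F\in M$ with the following properties, where $H=EF+FE\in\kk$.
\begin{enumerate}
\item $[H,E]=E$ and $[H,F]=-F$.
\item $E^2$ is nilpotent, of type $(\lambda_1,\lambda_2)$ on $V$ and of type $(\lambda_1-1,\lambda_2-1)$ on $V'$.
\item $FE|_V$ and $FE|_{V'}$ have no common eigenvalue, and $F|_{V'}$ is injective.
\end{enumerate}
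\end{Lemma}

\begin{proof}
As $V$ and $V'$ are unique up to isometry, we may construct them along with the operators. For $d\ge0$ let $R_d$ have basis $w_0,\dots,w_{2d}$, with $|w_j|\equiv j \pmod 2$, and put $w_{-1}=w_{2d+1}=0$. Set $c_{2i}=-i$ and $c_{2i+1}=d-i$, and define
\[
Ew_j=c_jw_{j-1},\qquad Fw_j=w_{j+1},\qquad (w_j,w_k)=(-1)^{j(j+1)/2}\,\delta_{j+k,2d}.
\]
Since $c_0=c_{2d+1}=0$ and $c_j+c_{j+1}=d-j$, we have $Hw_j=(d-j)w_j$, which gives (1). Since $c_1,\dots,c_{2d}$ are non-zero, $E^2$ is a single Jordan block of size $d+1$ on the even part of $R_d$, and of size $d$ on the odd part. The eigenvalue of $FE$ on $w_j$ is $c_j$, which is non-positive for even $j$ and positive for odd $j$. Clearly $F$ is injective on the odd part.

If $j+k=2d+1$ then $(w_{j-1},w_k)=(-1)^j(w_j,w_{k-1})$ and $c_j=-c_k$. The first identity gives \eqref{e:odd} for $F$, and the two together give it for $E$. Finally $(w_{2d-j},w_j)=(-1)^{d+j}(w_j,w_{2d-j})$. So for even $d$ the form is symmetric on the even part and skew on the odd part, and for odd $d$ it is the other way round.

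If $\lambda_1,\lambda_2$ are odd, let $\VV$ be the orthogonal sum $R_{\lambda_1-1}\oplus R_{\lambda_2-1}$. If $\lambda_1=\lambda_2=n$ is even, let $\VV=R_{n-1}\otimes\C^2$, where $\C^2$ has a symplectic form and $E,F$ act on the first factor. In both cases take $V$ and $V'$ to be the even and odd parts.
\end{proof}

\subsection{The odd slice}

Consider the affine space
\[
\Tt=\{X\in M \mid XF+FX=H\}=E+L,\qquad\text{where } L=\{Y\in M \mid YF+FY=0\}.
\]
For $X\in\Tt$ we have $[F^2,X]=[F,FX+XF]=[F,H]=F$, and hence
\begin{equation}\label{e:key}
[X^2,-F^2]=[F^2,X]X+X[F^2,X]=FX+XF=H .
\end{equation}
The case $X=E$ shows that $(E^2,H,-F^2)$ is an $\fsl_2$-triple in $\kk$. Let $(e,h,f)$ and $(e_0,h_0,f_0)$ be its components in $\g$ and $\g_0$. Triples of a given Jordan type are conjugate under $\OO(V)$, respectively $\Sp(V')$; see \cite[\S 1.4]{Ja} and \cite[\S 3.4]{CM}. It is therefore enough to prove the theorems for these two triples. This covers both $G$-orbits when $e$ is very even.

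Comparing \eqref{e:key} with \eqref{e:slice}, we see that $\mu(\Tt)\subseteq\Ss_e$ and $\mu_0(\Tt)\subseteq\Ss_{e_0}$.

Grade $\kk$ and $M$ by $\ad H$. As $\lambda_1\equiv\lambda_2\pmod 2$, the eigenvalues of $H$ have one parity on $V$ and the other parity on $V'$. So $\kk$ has only even weights and $M$ has only odd weights. The subspace $L$ is graded and commutes with $F^2$, so it is spanned by lowest weight vectors, and $L\subseteq M(<0)$. Hence the action $t\cdot X=t\Ad(t^{-H})X$ of $\C^\times$ on $M$ fixes $E$ and has positive weights on $L$. The maps $\mu$ and $\mu_0$ intertwine it with the Kazhdan actions.

\begin{Proposition}\label{P:graph}
The map $\mu_0\colon\Tt\to\Ss_{e_0}$ is an isomorphism, and $\mu\colon\Tt\to\Ss_e$ is a closed embedding.
\end{Proposition}

\begin{proof}
The differentials at $E$ send $Y\in L$ to the restrictions of $EY+YE$ to $V'$ and to $V$. Since $Y$ anticommutes with $F$,
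\[
F(EY+YE)=(FE)Y-Y(FE).
\]
If $EY+YE$ vanishes on one of $V,V'$, then the restriction of $Y$ to that space intertwines the actions of $FE$ on the two spaces. This restriction is zero by Lemma~\ref{L:EF}(3), and so $Y=0$. Both differentials are thus injective, and both maps are closed embeddings by Section~\ref{ss:conventions}.

It remains to see that $\dim L\ge\dim\g_0^{f_0}$. For $y\in\g_0^{f_0}\subseteq\kk$ the operator $Y=[F,y]\in M$ satisfies $YF+FY=[F^2,y]=0$, so it lies in $L$. Its restriction to $V'$ is $Fy$, and $F|_{V'}$ is injective. Hence $y\mapsto[F,y]$ embeds $\g_0^{f_0}$ in $L$.
\end{proof}

We obtain a $\C^\times$-equivariant closed embedding
\[
\phi=\mu\circ(\mu_0|_\Tt)^{-1}\colon\Ss_{e_0}\longrightarrow\Ss_e .
\]
Its image is a hypersurface. Indeed, the centraliser of a nilpotent element of type $(a,b)$, with $a\le b$ and with $r$ odd parts, has dimension $\frac12(3a+b-r)$ in the orthogonal case and $\frac12(3a+b+r)$ in the symplectic case \cite[\S 6.1]{CM}. This gives
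\begin{equation}\label{e:dim}
\dim\Ss_e=n+2\lfloor\lambda_1/2\rfloor=\dim\Ss_{e_0}+1 .
\end{equation}

\subsection{A Lagrangian subspace and the Poisson property}

\begin{Proposition}\label{P:Poisson}
The embedding $\phi$ is Poisson.
\end{Proposition}

\begin{proof}
The form $\omega$ pairs $M(i)$ with $M(-i)$, and $M(0)=0$. Therefore
\[
\Lambda=E+M(<0)
\]
is a Lagrangian affine subspace of $M$, of dimension $2n(n-1)$. It contains $\Tt$. It is stable under $N\times N_0=\exp\kk(<0)$, because $E$ has weight $1$ and the weights of $\kk(<0)$ are at most $-2$.

The action map $N\times N_0\times\Tt\to\Lambda$ is injective, since its composition with $(\mu,\mu_0)$ is injective by Propositions~\ref{P:GG} and \ref{P:graph}. Moreover $\dim\kk=(2n-1)^2$ and $\dim\kk(0)=\dim\Ss_e+\dim\Ss_{e_0}$, so by \eqref{e:dim} the source has dimension
\[
\tfrac12\big((2n-1)^2-\dim\Ss_e-\dim\Ss_{e_0}\big)+\dim\Ss_{e_0}=\tfrac12\big((2n-1)^2-1\big)=\dim\Lambda .
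\]
Hence $(N\times N_0)\cdot\Tt$ is dense in $\Lambda$.

Given $a\in\C[\Ss_e]$, choose lifts $\tilde a\in\C[\g]$ of $a$ and $\tilde a_0\in\C[\g_0]$ of $\phi^*a$, and put $D_a=\mu^*\tilde a-\mu_0^*\tilde a_0$. By the definitions of $\phi$ and of a lift, $D_a$ vanishes on $(N\times N_0)\cdot\Tt$, and so on $\Lambda$. The functions vanishing on a Lagrangian are closed under the Poisson bracket. For $a,b\in\C[\Ss_e]$ and $X\in\Tt$, Lemma~\ref{L:moment} and Proposition~\ref{P:GG} therefore give
\[
0=\{D_a,D_b\}(X)=\{a,b\}(\mu(X))-\{\phi^*a,\phi^*b\}(\mu_0(X)).
\]
This says that $\phi^*\{a,b\}=\{\phi^*a,\phi^*b\}$.
\end{proof}

\section{Nilpotent slices and universal properties in type {\sf C}}\label{S:proofs}

\subsection{The nilpotent parts and the Pfaffian}

Let $p_{2j}(x)$ be the coefficient of $t^{2n-2j}$ in the characteristic polynomial of $x\in\g$, and let $p$ be the Pfaffian. Thus $p^2=\det$, and $p(\Ad(g)x)=\det(g)p(x)$ for $g\in\OO(V)$. The algebra $B=\C[\g]^G$ is freely generated by $p_2,p_4,\dots,p_{2n-2}$ and $p$. The algebra $B_0=\C[\g_0]^{G_0}$ is freely generated by the analogous coefficients $q_2,q_4,\dots,q_{2n-2}$ \cite[\S 7]{Ja}.

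The operators $\mu(X)$ and $\mu_0(X)$ are the products of the two blocks of $X$ in the two possible orders. Hence $\det(t-\phi(x))=t^2\det(t-x)$ for $x\in\Ss_{e_0}$, which means that
\begin{equation}\label{e:invariants}
\phi^*p_{2j}=q_{2j}\quad(1\le j\le n-1),\qquad\qquad\phi^*p=0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:iso}]
By \eqref{e:invariants} and Proposition~\ref{P:Poisson}, $\phi$ restricts to a $\C^\times$-equivariant closed Poisson embedding $\Nc_{e_0}\to\Nc_e$. By Proposition~\ref{P:Premet} and \eqref{e:dim}, both varieties are irreducible of dimension $2\lfloor\lambda_1/2\rfloor$. So the embedding is an isomorphism.
\end{proof}

We use this isomorphism to write $A=\C[\Nc_e]=\C[\Nc_{e_0}]$, and \eqref{e:invariants} to write $B/(p)=B_0$.

\begin{Corollary}\label{C:Pfaffian}
The map $\phi^*$ induces an isomorphism $\C[\Ss_e]/(p)\to\C[\Ss_{e_0}]$ of graded Poisson deformations of $A$ over $B_0$.
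\end{Corollary}

\begin{proof}
The map is a surjection of graded Poisson $B_0$-algebras which becomes the identity of $A$ on applying $-\otimes_{B_0}\C$. Its target is flat over $B_0$, so its kernel $J$ satisfies $J\otimes_{B_0}\C=0$. As $J$ is non-negatively graded, $J=0$.
\end{proof}

\subsection{The involution and the equivariant universal properties}

Now let $\lambda_1,\lambda_2$ be odd and at least $3$, which is the hypothesis of Theorem~\ref{T:equiv}. Let $\sigma$ be the isometry of $\VV=R_{\lambda_1-1}\oplus R_{\lambda_2-1}$ acting by $-1$ on the first summand and by $1$ on the second. Its restriction to $V$ is the element $\gamma$ of Section~\ref{ss:statements}, of determinant $-1$. Its restriction to $V'$ is an element $\gamma_0\in G_0$. Since $\sigma$ commutes with $E$ and $F$, conjugation by $\sigma$ fixes both triples and preserves $\Tt$. Therefore
\begin{equation}\label{e:inner}
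\phi\circ\Ad(\gamma_0)=\Ad(\gamma)\circ\phi ,
\end{equation}
and $\gamma$ acts on $\Nc_{e_0}$ as $\Ad(\gamma_0)$.

\begin{proof}[Proof of Theorem~\ref{T:equiv}]
(1) We spell out the formal argument of \cite[Proposition~2.23]{ACET} in the case at hand. By Theorem~\ref{T:inputs}(1), each element of $\PD_A(C)$ is the base change $(\cA_\beta,\iota)$ of $\C[\Ss_e]$ along a unique graded homomorphism $\beta\colon B\to C$. The involution $\gamma$ of $\C[\Ss_e]$ preserves $B$, and $\gamma\otimes1$ is an isomorphism from $(\cA_{\beta\circ\gamma},\iota)$ to $(\cA_\beta,\gamma\circ\iota)$. So the class of $(\cA_\beta,\iota)$ is fixed by $\Gamma$ if and only if $\beta\circ\gamma=\beta$. Since $\gamma$ fixes each $p_{2j}$ and negates $p$, this holds if and only if $\beta(p)=0$. Thus $\C[\Ss_e]/(p)$, over $B/(p)$, is a universal element of $\PD_A^\Gamma$. By Corollary~\ref{C:Pfaffian} it is isomorphic to $\C[\Ss_{e_0}]$ over $B_0$.

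(2) As $\gamma_0$ fixes $(e_0,h_0,f_0)$, it acts on $U(\g_0,e_0)$ by a filtered involution. This involution is $Z(\g_0)$-linear because $\gamma_0\in G_0$, and it induces $\gamma$ on $A$ by \eqref{e:inner}. So $U(\g_0,e_0)$ is an element of $\Qnt^\Gamma_A(Z(\g_0))$. Its associated graded is universal by part (1), and Theorem~\ref{T:inputs}(2) completes the proof.
\end{proof}

\begin{Remark}
It is stated in \cite[\S 1.1]{AT} that the action of $\Gamma$ on $\Nc_{e_0}$ does not come from automorphisms of $\fsp_{2n-2}$. Equation \eqref{e:inner} shows that, for the isomorphism constructed here, it comes from an inner one. In the subregular case this agrees with Slodowy's realisation of the symmetry inside the reductive centraliser \cite{Sl}. This is also what allows us to apply Theorem~\ref{T:inputs}(2), which concerns only quantizations already known to be fixed by $\Gamma$.
\end{Remark}

\begin{thebibliography}{LPTTW}

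\bibitem[ACET]{ACET} F.~Ambrosio, G.~Carnovale, F.~Esposito and L.~Topley, \emph{Universal filtered quantizations of nilpotent Slodowy slices}, J. Noncommut. Geom. \textbf{18} (2024), 1--35.

\bibitem[AT]{AT} F.~Ambrosio and L.~Topley, \emph{Equivariant deformation theory for nilpotent slices in symplectic Lie algebras}, arXiv:2310.04773. References are to the arXiv text.

\bibitem[Bw]{Bw} J.~Brown, \emph{Twisted Yangians and finite $W$-algebras}, Transform. Groups \textbf{14} (2009), 87--114.

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[CM]{CM} D.~Collingwood and W.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[FRS]{FRS} L.~Frappat, E.~Ragoucy and P.~Sorba, \emph{$W$-algebras and superalgebras from constrained WZW models: a group theoretical classification}, Comm. Math. Phys. \textbf{157} (1993), 499--548.

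\bibitem[GG]{GG} W.~L.~Gan and V.~Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002), no.~5, 243--255.

\bibitem[GZ]{GZ} R.~Gomez and C.-B.~Zhu, \emph{Local theta lifting of generalized Whittaker models associated to nilpotent orbits}, Geom. Funct. Anal. \textbf{24} (2014), 796--853.

\bibitem[HL]{HL} A.~Henderson and A.~Licata, \emph{Diagram automorphisms of quiver varieties}, Adv. Math. \textbf{267} (2014), 225--276.

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Nilpotent orbits in representation theory}, in: Lie theory, Progr. Math. \textbf{228}, Birkh\"auser, 2004, 1--211.

\bibitem[KP]{KP} H.~Kraft and C.~Procesi, \emph{On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. \textbf{57} (1982), 539--602.

\bibitem[LNS]{LNS} M.~Lehn, Y.~Namikawa and Ch.~Sorger, \emph{Slodowy slices and universal Poisson deformations}, Compos. Math. \textbf{148} (2012), 121--144.

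\bibitem[Li]{Li} Y.~Li, \emph{Quiver varieties and symmetric pairs}, Represent. Theory \textbf{23} (2019), 1--56.

\bibitem[Lo]{Lo} I.~Losev, \emph{Deformations of symplectic singularities and orbit method for semisimple Lie algebras}, Selecta Math. (N.S.) \textbf{28} (2022), Paper No.~30.

\bibitem[LPTTW]{LPTTW} K.~Lu, Y.-N.~Peng, L.~Tappeiner, L.~Topley and W.~Wang, \emph{Shifted twisted Yangians and finite $W$-algebras of classical type}, arXiv:2505.03316.

\bibitem[Mo]{Mo} I.~Motorin, \emph{Resolution of singularities of the odd nilpotent cone of orthosymplectic Lie superalgebras}, arXiv:2107.10007.

\bibitem[Na]{Na} Y.~Namikawa, \emph{Poisson deformations of affine symplectic varieties}, Duke Math. J. \textbf{156} (2011), 51--85.

\bibitem[Pr]{Pr} A.~Premet, \emph{Special transverse slices and their enveloping algebras}, Adv. Math. \textbf{170} (2002), 1--55.

\bibitem[Sl]{Sl} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. \textbf{815}, Springer, 1980.

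\bibitem[TT]{TT} L.~Tappeiner and L.~Topley, \emph{Shifted twisted Yangians and Slodowy slices in classical Lie algebras}, arXiv:2406.05492.

\bibitem[To]{To} L.~Topley, \emph{One dimensional representations of finite $W$-algebras, Dirac reduction and the orbit method}, Invent. Math. \textbf{234} (2023), 1039--1107.

\end{thebibliography}

\end{document}
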